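\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hp}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mb}{\overline{M}}
\renewcommand{\mod}[1]{\,(\mathrm{mod}\,{#1})}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[Finiteness of Ramanujan congruences in level four]{A short proof of the finiteness of Ramanujan congruences in level four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Dewar says that if a modular form of positive weight on $\Gamma_1(4)$ has all of its zeros at the cusps, then its reciprocal has Ramanujan congruences at only finitely many primes. We give a short, effective proof from Jacobi's formulas for the theta function. It rests on one computation with polynomials over $\F_\ell$ and one counting lemma, which is applied in two opposite directions.
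\end{abstract}

\maketitle

\section{Introduction}
Let $p(n)$ count the partitions of $n$. The congruences
\begin{align*}
p(5n+4)&\equiv 0\mod 5,\\
p(7n+5)&\equiv 0\mod 7,\\
p(11n+6)&\equiv 0\mod{11}
\end{align*}
go back to Ramanujan. More generally, for a prime $\ell$, a Laurent series $\sum c(n)q^n$ has a {\it (Ramanujan) congruence at $b\mod\ell$} when
\[
c(\ell n+b)\equiv 0\mod\ell\qquad\text{for every } n\in\Z.
\]
For $p(n)$, Kiming and Olsson \cite{KO} showed that $24b\equiv 1\mod\ell$ is necessary, and Ahlgren and Boylan \cite{AB} showed that Ramanujan's list is complete. Sinick \cite{Si} bounded $\ell$ for a family of eta-quotients of integral weight. Our subject is the following theorem of Dewar \cite[Theorem 1.4]{De}, in which $q=e^{2\pi iz}$.

\begin{thm}\label{main}
Suppose that $0<\lambda\in\frac12\Z$ and that $f\in M_\lambda(\Gamma_1(4))\cap\Z[\![q]\!]$ is nowhere zero on the upper half plane $\hp$. Then the set of primes at which $f^{-1}=\sum a(n)q^n$ has a Ramanujan congruence is finite.
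\end{thm}

We allow $f$ to vanish at $\infty$, as it does in the examples of \cite{De}, so $f^{-1}$ is a Laurent series. For an odd prime $\ell$ not dividing the leading coefficient of $f$, we show that a congruence at $b\mod\ell$ forces the condition in the table below. Here $\Delta$ is a computable non-zero integer depending only on $f$.

\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & $b\not\equiv 0\mod\ell$ & $b\equiv 0\mod\ell$\\\hline
$\lambda\in\Z$ & $\ell\leq 2\lambda+3$ & $\ell\leq 2\lambda+3$\\\hline
$\lambda\notin\Z$ & $\ell\leq 2\lambda$ & $\ell\leq 2\lambda+4$ or $\ell\mid\Delta$\\\hline
\end{tabular}
\end{center}

The first row is \cite[Corollary 6.6]{De}, and the lower right entry is the difficult one. Dewar replaces $f^{-1}$ by $f^{\ell-1}$ and uses the structure theory of modular forms modulo $\ell$. He then classifies Tate cycles, follows orders of vanishing at all three cusps, lifts these orders to characteristic zero, and ends with a lemma on quasi-modular forms (see Remark~\ref{compare}).

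Choi \cite{Ch} later obtained finiteness for all non-zero weakly holomorphic forms with integer coefficients and half-integral weight other than $1/2$ and $3/2$. Wang \cite{W2} has treated those two weights. For $b\equiv 0$ in weight $1/2$, he combines Katz's theory \cite{Ka} and Tate cycles with a theorem of Choi on ratios of Fourier coefficients (\cite[Theorem 3.1]{Ch}, stated as \cite[Theorem 2.4]{W2}). A different approach in weight $-1/2$, by Rankin--Cohen brackets, appears in \cite{W1}.

The proof given here relies on none of these results. It is shorter for two reasons. First, we conjugate $\Theta=q\frac{d}{dq}$ by $f$. The resulting operator acts on polynomials in one variable by the explicit formula (\ref{Dformula}). This formula replaces the structure theory, and a bound on degrees replaces all of the work at the cusps.

Second, a single counting lemma both produces the obstruction and shows that it is non-trivial. Let $\lambda\notin\Z$ and $s=\lambda+\frac32$. By the lemma, congruences at $0$ for infinitely many primes would give a modular form $\sum\pm n^sa(n)q^n$ in characteristic zero. This form visibly has a congruence at $0$ modulo {\it every} prime. The same lemma, applied to it, then shows that a certain negative integer has the same Legendre symbol at all large primes, which is absurd.

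Several of the ideas are borrowed, although everything is proved below. Filtrations come from Serre and Swinnerton-Dyer \cite{Sw}, the proof of coprimality in Lemma~\ref{hasse} from Igusa \cite{Ig}, the count in Lemma~\ref{fall} from Tate and Jochnowitz \cite{Jo}, and Lemma~\ref{KOlem} from \cite{KO}. Comparing coefficients after the filtration falls is the method of \cite{AB}. Running through the possible Legendre symbols follows \cite{De}, and differences of squares like those in Section~\ref{proofsec} occur in \cite{W2}. Proposition~\ref{nosigns} does the job of Choi's theorem on ratios. We quote \cite{Ch} from the account in \cite{W2}, and claim no priority over the arguments used there.

Section~\ref{redsec} sets up the polynomials and Section~\ref{tatesec} proves the counting lemma. Section~\ref{congsec} settles three entries of the table. The fourth occupies Sections~\ref{zerosec} and~\ref{proofsec}.

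\section{Reductions of level four forms and the operator $D$}\label{redsec}
Put
\[
\theta_0:=\sum_{n\in\Z}q^{n^2},\qquad F:=\sum_{n\geq 0}\sigma_1(2n+1)q^{2n+1},
\]
and
\[
y:=\theta_0^2,\qquad t:=F/\theta_0^4=q-8q^2+\cdots\in\Z[\![q]\!],\qquad S:=t(1-16t).
\]
Thus $16t$ is the square of Jacobi's elliptic modulus with nome $q$. We take three classical facts as known.
\begin{itemize}
\item Each form in $M_\lambda(\Gamma_1(4))$ is an isobaric polynomial in $\theta_0$ and $F$, and so equals $\theta_0^{2\lambda}$ times a polynomial in $t$ \cite[\S IV.1]{Ko}.
\item The function $\theta_0$ has no zero in $\hp$, and $16t$ maps $\hp$ onto $\C\setminus\{0,1\}$ \cite[Chapters 3 and 4]{BB}.
\item Jacobi's formulas hold \cite[Chapter 2]{BB}:
\begin{equation}\label{jacobi}
y=\sum_{i\geq 0}\binom{2i}{i}^2t^i,\qquad \Theta t=Sy^2.
\end{equation}
\end{itemize}
By the first two, the form $f$ of Theorem~\ref{main} is $c\,\theta_0^{2\lambda}t^m(1-16t)^{m_0}$ with integers $m,m_0\geq 0$. The constant $c$ is the leading coefficient of $f$. Setting aside its finitely many prime divisors, we assume from now on that
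\begin{equation}\label{fshape}
f=\theta_0^{2\lambda}\,t^m(1-16t)^{m_0},\qquad f^{-1}=q^{-m}+\cdots\in\Z(\!(q)\!).
\end{equation}

Until the end of Section~\ref{congsec}, $\ell$ is an arbitrary odd prime and all series are read in $\F_\ell(\!(q)\!)$. Half-integers make sense modulo $\ell$. The series $t$ is transcendental over $\F_\ell$, and we write $P'$ for $dP/dt$.

\begin{lem}\label{hasse}
The polynomial $A:=\sum_{i=0}^{(\ell-1)/2}\binom{2i}{i}^2t^i\in\F_\ell[t]$ has degree $\frac{\ell-1}{2}$, satisfies $y^{\ell-1}A=1$, and is coprime to $SA'$.
\end{lem}
\begin{proof}
Let $u_i=\binom{2i}{i}^2$. For $0\leq i<\ell$, we have $\ell\mid u_i$ exactly when $i>\frac{\ell-1}{2}$, and Lucas's theorem gives $u_{i+\ell j}\equiv u_iu_j\mod\ell$. So $A$ has the stated degree, and $y=Ay^\ell$ by (\ref{jacobi}).

The recurrence $(i+1)^2u_{i+1}=4(2i+1)^2u_i$ gives $(SA')'=4A$. Take a root of $A$, of multiplicity $e$. Since $e<\ell$ and $S$ has simple roots, $SA'$ vanishes there to order $e-1$ or $e$. If this order were positive, then $(SA')'=4A$ would vanish to order less than $e$. Hence the order is zero.
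\end{proof}

For even $k\in\Z$ define
\[
\Mb_k:=\{y^kP: P\in\F_\ell[t],\ \deg P\leq k/2\}.
\]
Then $\Mb_0=\F_\ell$, and $\Mb_k=0$ for $k<0$. Since $y^kP=y^{k+\ell-1}AP$, we have $\Mb_k\subseteq\Mb_{k+\ell-1}$. The {\it filtration} $\omega(h)$ of a non-zero member $h$ of one of these spaces is the least $k$ with $h\in\Mb_k$, and $\omega(0):=-\infty$. Finally, define
\[
Dh:=f\,\Theta(h/f),\qquad\text{so that}\qquad D^jh=f\,\Theta^j(h/f).
\]

\begin{lem}\label{filt}\leavevmode
\begin{enumerate}
\item The space $y^k\F_\ell(t)$ depends only on $k\mod{\ell-1}$, and the sum of these spaces over the even classes is direct. In particular, $\omega(h)\equiv k\mod{\ell-1}$ when $0\neq h\in\Mb_k$.
\item We have $D\Mb_k\subseteq\Mb_{k+\ell+1}$. If $h\neq 0$ and $\omega(h)\not\equiv\lambda\mod\ell$, then $\omega(Dh)=\omega(h)+\ell+1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The series $y^{-2}$ is a root of $X^{(\ell-1)/2}-A$. As $A$ is squarefree and non-constant, this polynomial is irreducible over $\F_\ell(t)$ by Eisenstein's criterion.

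(2) Logarithmic differentiation of $y^{\ell-1}A=1$ gives $\Theta y/y=y^2SA'/A$. For $y^kP\in\Mb_k$, equations (\ref{jacobi}) and (\ref{fshape}) therefore give $D(y^kP)=y^{k+2}\bigl(Q+(k-\lambda)SA'P/A\bigr)$, where
\[
Q:=SP'-\bigl(m(1-16t)-16m_0t\bigr)P,\qquad \deg Q\leq k/2+1.
\]
Multiplying by $y^{\ell-1}A=1$, we obtain
\begin{equation}\label{Dformula}
D(y^kP)=y^{k+\ell+1}\bigl(AQ+(k-\lambda)SA'P\bigr)\in\Mb_{k+\ell+1}.
\end{equation}
By (1), $y^kP$ has filtration less than $k$ exactly when it lies in $\Mb_{k-(\ell-1)}$, that is, when $A\mid P$. If $A\nmid P$ and $k\not\equiv\lambda\mod\ell$, then by Lemma~\ref{hasse} the polynomial in (\ref{Dformula}) is not divisible by $A$ either.
\end{proof}

\section{A fall in the Tate cycle}\label{tatesec}
We need only one fact about the sequence $h,Dh,D^2h,\dots$. If its filtration is to become small again, then it must fall a long way at a prescribed step.

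\begin{lem}\label{fall}
Let $h\in\Mb_k$, and let $1\leq r<N\leq\ell-1$ be integers with $k+r\equiv\lambda+1\mod\ell$. If $\omega(D^Nh)\leq k+\ell+1$, then
\[
D^rh\in\Mb_{k+2r-(\ell-1)}.
\]
\end{lem}
\begin{proof}
Suppose not. Since $D^rh\in\Mb_{k+r(\ell+1)}$, Lemma~\ref{filt}~(1) gives
\[
\omega(D^rh)=k+r(\ell+1)-d(\ell-1)\qquad\text{with } 0\leq d\leq r.
\]
This number is at least $k+2r$, and it is congruent to $\lambda+d+1\mod\ell$. The integers $d+1,\dots,d+N-r$ all lie between $1$ and $\ell-1$. So by Lemma~\ref{filt}~(2), each of the next $N-r$ applications of $D$ raises the filtration by $\ell+1$. Thus $\omega(D^Nh)\geq k+2r+\ell+1$, against the hypothesis.
\end{proof}

\section{Congruences in terms of $D$}\label{congsec}
The next lemma is the argument of \cite[proof of Proposition 3]{KO}, written for $D$.

\begin{lem}\label{KOlem}
Let $h\in\Mb_k$, and suppose that $h/f$ has a congruence at $b\mod\ell$. If $b\equiv 0$, then $D^{\ell-1}h=h$. If $b\not\equiv 0$, then $D^{(\ell+1)/2}h=\pm Dh$.
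\end{lem}
\begin{proof}
The operator $(\Theta-b)^{\ell-1}$ kills $q^n$ when $n\equiv b\mod\ell$ and fixes it otherwise. So the congruence is equivalent to $(D-b)^{\ell-1}h=h$. For $b\not\equiv 0$ this expands to $\sum_{j=1}^{\ell-1}b^{-j}D^jh=0$. The $j$th term lies in $y^{k+2j}\F_\ell(t)$. By Lemma~\ref{filt}~(1), the terms with $j=1$ and $j=\frac{\ell+1}{2}$ cancel each other, and $b^{(\ell-1)/2}=\pm1$.
\end{proof}

\begin{cor}\label{easy}\leavevmode
\begin{enumerate}
\item If $\lambda\in\Z$ and $\ell>2\lambda+3$, then $f^{-1}$ has no congruence modulo $\ell$.
\item If $\lambda\notin\Z$ and $\ell>2\lambda$, then $f^{-1}$ has no congruence at any $b\not\equiv 0\mod\ell$.
\end{enumerate}
\end{cor}
\begin{proof}
Take $h=1\in\Mb_0$. In both cases $\lambda\not\equiv 0\mod\ell$, so $\omega(Dh)=\ell+1$.

(1) By Lemma~\ref{KOlem}, a congruence gives $\omega(D^Nh)\leq\ell+1$ for $N=\ell-1$ or $N=\frac{\ell+1}{2}$. Lemma~\ref{fall} with $r=\lambda+1$ then gives $D^rh\in\Mb_{2\lambda+3-\ell}=0$. Hence $n^ra(n)\equiv 0\mod\ell$ for all $n$. This forces $Dh=0$, a contradiction.

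(2) For $0\leq j\leq\frac{\ell-1}{2}$, the integer $2j-2\lambda$ is odd and less than $\ell$ in absolute value, so $j(\ell+1)\not\equiv\lambda\mod\ell$. Repeated use of Lemma~\ref{filt}~(2) gives $\omega(D^{(\ell+1)/2}h)=\frac12(\ell+1)^2>\omega(Dh)$. Now apply Lemma~\ref{KOlem}.
\end{proof}

\section{Signed derivatives in characteristic zero}\label{zerosec}
It remains to treat congruences at $0$ when $\lambda\notin\Z$. If $m=0$ there are none, because $a(0)=1$. So in this section, and in the proof of Theorem~\ref{main}, we assume that $\lambda\notin\Z$ and $m\geq 1$, and we put
\[
s:=\lambda+\tfrac32\in\Z.
\]

\begin{prop}\label{nosigns}
Let $P\in\Z[t]$ have degree at most $s$, and write $y^{2s}P/f=\sum c(n)q^n\in\Z(\!(q)\!)$. Then $c(n)^2\neq n^{2s}a(n)^2$ for some $n$.
\end{prop}
\begin{proof}
We first note that $a(n_0)\neq 0$ for some $n_0>0$. Indeed, since $m\geq 1$,
\[
\left|f\left(\tfrac{z}{4z+1}\right)\right|=|4z+1|^\lambda|f(z)|\to 0
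\]
as $z\to i\infty$ along the imaginary axis, while $\frac{z}{4z+1}\to\frac14$. So $f^{-1}$ is unbounded near $q=i$, and is not a Laurent polynomial in $q$.

Now suppose that $c(n)=\epsilon_nn^sa(n)$ for all $n$, with $\epsilon_n=\pm1$. Let $\ell>2s+1$ be {\it any} prime, and let $h\in\Mb_{2s}$ be the reduction of $y^{2s}P$. As $n\mid c(n)$, the series $h/f$ has a congruence at $0\mod\ell$, so $D^{\ell-1}h=h$. Apply Lemma~\ref{fall} with
\[
k=2s,\qquad r=\tfrac{\ell-1}{2}-s,\qquad N=\ell-1,
\]
noting that $k+r\equiv s-\frac12=\lambda+1\mod\ell$. It shows that $D^rh$ lies in $\Mb_0$, and so is a constant $C\in\F_\ell$. In other words $\Theta^r(h/f)=C/f$. By Euler's criterion,
\[
\epsilon_n\leg{n}{\ell}a(n)\equiv C\,a(n)\mod\ell\qquad\text{for all } n.
\]
Taking $n=-m$ and $n=n_0$, we find that
\[
\leg{-mn_0}{\ell}=\epsilon_{-m}\epsilon_{n_0}
\]
for every prime $\ell>2s+1$ not dividing $mn_0\,a(n_0)$. The right side does not depend on $\ell$. The left side is $1$ if $\ell\equiv 1\mod{4mn_0}$, and is $-1$ if $\ell\equiv-1\mod{4mn_0}$. Each of these classes contains infinitely many primes, so we have a contradiction.
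\end{proof}

\begin{rem}\label{compare}
At the corresponding point, \cite{De} invokes its Lemma~7.1, which shows that a certain derivative of $f^{\ell-1}$ is not a modular form over $\C$. That lemma concerns the series before the factors $n^{(\ell-1)/2}$ are replaced by signs. Finiteness requires a statement about the signed series, which no longer involves $\ell$. Proposition~\ref{nosigns} supplies that statement.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{proofsec}
By Corollary~\ref{easy}, we need only consider congruences at $0$ in the setting of Section~\ref{zerosec}. The series
\begin{equation}\label{triangular}
y^{2s}t^i/f=q^{i-m}+\cdots\qquad(0\leq i\leq s)
\end{equation}
have integer coefficients. Hence, for each of the $2^{s+1}$ sign vectors $\epsilon=(\epsilon_{-m},\dots,\epsilon_{s-m})$, there is a unique $P_\epsilon\in\Z[t]$ of degree at most $s$ such that $y^{2s}P_\epsilon/f=\sum c_\epsilon(n)q^n$ satisfies
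\[
c_\epsilon(n)=\epsilon_nn^sa(n)\qquad(-m\leq n\leq s-m).
\]
By Proposition~\ref{nosigns}, the sequence of integers $c_\epsilon(n)^2-n^{2s}a(n)^2$ has a first non-zero term $\Delta_\epsilon$. Put $\Delta:=\prod_\epsilon\Delta_\epsilon$. This non-zero integer depends only on $f$.

Suppose that $f^{-1}$ has a congruence at $0\mod\ell$ with $\ell>2s+1=2\lambda+4$. By Lemma~\ref{KOlem}, we may apply Lemma~\ref{fall} to $h=1$ with
\[
k=0,\qquad r=\tfrac{\ell-1}{2}+s,\qquad N=\ell-1.
\]
It gives $D^rh=y^{2s}P$ for some $P\in\F_\ell[t]$ of degree at most $s$. That is,
\[
y^{2s}P/f=\Theta^rf^{-1}=\sum\leg{n}{\ell}n^sa(n)q^n\qquad\text{in }\F_\ell(\!(q)\!).
\]
Choose $\epsilon$ with $\epsilon_n=\leg{n}{\ell}$ whenever $\ell\nmid n$. Comparing the first $s+1$ coefficients and using (\ref{triangular}), we get $P\equiv P_\epsilon\mod\ell$. Therefore $c_\epsilon(n)\equiv\pm n^sa(n)\mod\ell$ for every $n$. So $\ell$ divides $\Delta_\epsilon$, and hence $\Delta$. This leaves only finitely many primes.\qed

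\begin{rem}
The proof also finds all of the congruences. Each $\Delta_\epsilon$ is obtained by a search through coefficients, which stops by Proposition~\ref{nosigns}. For each odd prime left by the table in the introduction, a congruence at $b$ is equivalent to $(D-b)^{\ell-1}(1)=1$. By (\ref{Dformula}) and Lemma~\ref{filt}~(1), this is a finite list of polynomial identities. Modulo $2$ we have $f\equiv F^m$, and $F$ involves only odd powers of $q$. So the only congruence for $\ell=2$ is at $b\equiv m+1$.
\end{rem}

\end{document}
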